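\documentclass[twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathsf T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\hG}{\widetilde G}
\newcommand{\hZ}{\widetilde Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{\bf The Minimax Regret of Autoregressions\\ with all Roots in the Closed Unit Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cost of coding and predicting an unknown stable or marginally stable Gaussian autoregression of order $p$ in $\R^d$. For $d\ge2$ and bounded coefficients we find the minimax regret and redundancy to within a bounded error. The leading term is $\frac12(d-1)dp(dp+1)\log n$, rather than $\frac12\log n$ per parameter. In particular, the minimax cumulative excess squared error in predicting a marginally stable linear system in $\R^d$ is asymptotic to $(d^3-d)\log n$. For $d=1$ we find both quantities to within $o(1)$ on the whole stability region, where Rissanen's integral diverges. The divergence is replaced by the term $\lfloor p/2\rfloor\log\log n$.
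\end{abstract}

\section{Introduction}

Let $d$ and $p$ be positive integers, put $D=dp$, and let $A=(A_1,\dots,A_p)$ be a real $d\times D$ matrix. The {\it autoregression} with coefficients $A$ is the process
\[
X_t=A_1X_{t-1}+\dots+A_pX_{t-p}+\varepsilon_t\qquad(t\ge1),
\]
where $X_t=0$ for $t\le0$ and the $\varepsilon_t$ are independent standard Gaussian vectors in $\R^d$. We write $f_A$ for the density of $(X_1,\dots,X_n)$. The state $Y_t=(X_{t-1},\dots,X_{t-p})\in\R^D$ satisfies
\[
X_t=AY_t+\varepsilon_t,\qquad Y_{t+1}=FY_t+B\varepsilon_t,
\]
where $F=F_A$ is the block companion matrix of $A$ and $B=(I,0,\dots,0)^\T$. Note that $F_{A+U}=F_A+BU$. The {\it roots} $\lambda_1,\dots,\lambda_D$ of $A$ are the zeros of
\[
\chi_A(w)=\det(wI-F)=\det(w^pI-A_1w^{p-1}-\dots-A_p),
\]
and $\rho(A)$ denotes their largest modulus.

Our object of study is the family
\[
\Theta=\{A\in\cK:\rho(A)\le1\}.
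\]
When $d=1$ the set $\{\rho\le1\}$ is compact, and we take $\cK=\Theta$ to be all of it. When $d\ge2$ that set contains lines, so a bound on the coefficients is needed. In this case $\cK$ is any compact set whose interior contains the point $A^\circ$ given by
\[
w^pI-A^\circ_1w^{p-1}-\dots-A^\circ_p=(w-1)^pI.
\]
For $p=1$ we have $A^\circ=I$, and one may take $\cK=\{\|A\|\le b\}$ for any $b>1$.

Three numbers measure the cost of not knowing $A$. The {\it minimax regret} and the {\it minimax redundancy} are
\[
\cR_n=\inf_q\sup_{x}\sup_{A\in\Theta}\log\frac{f_A(x)}{q(x)},\qquad
\cC_n=\inf_q\sup_{A\in\Theta}\KL(f_A\,\|\,q),
\]
where $q$ runs over probability densities on $\R^{dn}$. Clearly $\cC_n\le\cR_n$, and by Shtarkov's formula \cite{Sh},
\[
\cR_n=\log\int\max_{A\in\Theta}f_A(x)\,dx.
\]
The {\it minimax prediction error} is
\[
\cP_n=\inf\sup_{A\in\Theta}\E_A\sum_{t=1}^n|\widehat X_t-AY_t|^2,
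\]
where the infimum is over all rules which compute $\widehat X_t$ from $X_1,\dots,X_{t-1}$. This is the expected squared loss in excess of that of a forecaster who knows $A$.

\subsection{Statement of Results}

The family has $d^2p$ parameters, so the classical theory suggests that $\cR_n$ and $\cC_n$ should be close to $\frac12d^2p\log n$. This is false for every $d\ge2$.

\begin{thm}\label{thm:1}
Let $d\ge2$ and $\kappa=\frac12(d-1)D(D+1)$. If $(d,p)\ne(2,1)$, then both $\cR_n$ and $\cC_n$ are equal to
\[
\kappa\log n+O(1).
\]
If $(d,p)=(2,1)$, then both are equal to $3\log n+\log\log n+O(1)$.
\end{thm}

Thus the cost is cubic in the dimension and quadratic in the order. The bounded term may depend on $\cK$, and we do not identify it. For $d=1$ we do obtain the constant.

\begin{thm}\label{thm:2}
Let $d=1$ and $m=\lfloor p/2\rfloor$. Then
\[
\cR_n=\frac p2\log\frac n{2\pi}+m\log\log n+\log\frac{\pi^{p-m}}{m!}+o(1),
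\]
and $\cC_n=\cR_n-p/2+o(1)$.
\end{thm}

The states may grow polynomially, so squared loss is unbounded here. Nevertheless it has the same leading behavior as logarithmic loss.

\begin{thm}\label{thm:3}
For all $d$ and $p$ we have $2\cC_n\le\cP_n\le(2+o(1))\cC_n$. In particular, for the linear system $X_t=AX_{t-1}+\varepsilon_t$ in dimension $d\ge2$,
\[
\cP_n\sim(d^3-d)\log n .
\]
\end{thm}

Section~\ref{prelim} reduces the problem to the calculation of a volume. We calculate this volume and prove Theorem~\ref{thm:1} in Section~\ref{volume}. Theorems~\ref{thm:2} and~\ref{thm:3} occupy Sections~\ref{interior} and~\ref{prediction}.

\subsection{Motivation}

For a regular family with $k$ parameters and Fisher information $I(\theta)$, Rissanen's formula \cite{Ri} gives the minimax regret as
\begin{equation}\label{eq:riss}
\frac k2\log\frac n{2\pi}+\log\int\sqrt{\det I(\theta)}\,d\theta+o(1).
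\end{equation}
The minimax redundancy is smaller by $k/2$, as Clarke and Barron showed for independent samples \cite{CB}; see \cite{TB} for a recent general treatment. The boundary of the parameter space needs separate attention. It was treated by Xie and Barron for memoryless sources \cite{XB1,XB2}, and by Jacquet and Szpankowski for Markov chains \cite{JS}. In both cases the integral converges.

Autoregressions are a basic example in which it does not. Giurc\u aneanu and Rissanen \cite{GR} approached the integral by Monte Carlo methods. Schmidt and Makalic \cite{SM} showed that it diverges over the full scalar stability region, and obtained a criterion for order selection by restricting the parameters. Yet $\cR_n$ is finite for every $n$, and one is left with the question of what replaces (\ref{eq:riss}). Theorems~\ref{thm:1} and~\ref{thm:2} answer it. The effect of unit roots at a given model was studied by Wei \cite{We} and by Ploberger and Phillips \cite{PP}. The minimax problem requires in addition a count of the models lying near each unit root.

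The same family is a standard test case for online learning. Ghai, Lee, Singh, Zhang and Zhang \cite{GLSZZ} proved polylogarithmic regret for marginally stable systems with stochastic noise, and Tsiamis and Pappas \cite{TP} did so for the Kalman filter. Tu, Frostig and Soltanolkotabi \cite{TFS} showed that regression on a single marginally stable trajectory can be harder than regression on independent data by a factor of order $d$. Their result suggests the cubic order in Theorem~\ref{thm:3}. As far as we know, the sharp coefficient was not known for any $d\ge2$.

\subsection{Preliminary results about $\Theta$}\label{prelim}

Throughout, $n$ is large. The constants in $\lesssim$ and $\asymp$ depend only on $d$, $p$, $\cK$ and parameters declared to be fixed. Symmetric matrices are compared as quadratic forms, $|\cdot|$ is the Euclidean or Frobenius norm, and $|U|_M^2=\tr UMU^\T$ for $U\in\R^{d\times D}$. The unit ball of $|\cdot|_M$ has volume proportional to $(\det M)^{-d/2}$.

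Set $G=\sum_{t\le n}Y_tY_t^\T$ and $Z=\sum_{t\le n}(X_t-AY_t)Y_t^\T$. Then
\begin{equation}\label{eq:lik}
f_{A+U}=f_A\exp\left(\langle U,Z\rangle-\tfrac12|U|_G^2\right),
\end{equation}
and the least squares estimate is $\widehat A=A+ZG^{-1}$. With $\tau=e^{-2/n}$, define
\begin{gather*}
\Gamma_h=\sum_{t=0}^{h-1}F^tB(F^tB)^\T,\qquad
G_n=\E_AG=\sum_{h=0}^{n-1}\Gamma_h,\\
H_n=\sum_{t\ge0}\tau^{2t}F^tB(F^tB)^\T .
\end{gather*}
We work on the slightly larger set
\[
\Theta_n^+=\{A:\operatorname{dist}(A,\cK)\le1,\ \rho(A)\le e^{1/n}\}.
\]
The matrix $(B,FB,\dots,F^{p-1}B)$ is block unitriangular, so $\Gamma_p\gtrsim I$ and $G_n\gtrsim nI$ on this set. The volume which concerns us is the Jeffreys measure at horizon $n$,
\[
dJ_n(A)=\det G_n(A)^{d/2}\,dA.
\]

Our first estimate does not deteriorate when roots collide.

\begin{prop}\label{prop:block}
Let $h\ge1$, and let $\theta\in[e^{-1},e]$ satisfy $\rho(A)^h\le\theta$. For all $l\ge0$ and all $U$,
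\[
\sum_{lh\le t<(l+1)h}|UF^tB|^2\lesssim(1+l)^{2D}\theta^{2l}\,|U|^2_{\Gamma_{Dh}} .
\]
\end{prop}

\begin{proof}
Fix $0\le j<h$ and let $s_l=UF^{j+lh}B$. The Cayley--Hamilton theorem for $F^h$ gives
\[
\sum_ls_lz^l=P(z)\prod_i(1-\lambda_i^hz)^{-1},
\]
where $P$ has degree less than $D$ and coefficients $\lesssim\max_{i<D}|s_i|$. Hence $|s_l|\lesssim(1+l)^D\theta^l\max_{i<D}|s_i|$. Square this and sum over $j$.
\end{proof}

\begin{prop}\label{prop:compare}
For fixed $0<c\le1$ we have $\Gamma_{\lfloor cn\rfloor}\asymp H_n\asymp G_n/n$ on $\Theta_n^+$. There is also a constant $c_0>0$ such that, for $A\in\Theta$, the ellipsoid
\[
N(A)=\{A+U:|U|_{G_n(A)}<c_0\}
\]
lies in $\Theta_n^+$, and $G_n(A')\asymp G_n(A)$ for all $A'\in N(A)$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:block} with $h=\lfloor cn/D\rfloor$ and $\theta=e^{h/n}$. Since $\sum_l(1+l)^{2D}e^{-2lh/n}\lesssim1$, we get
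\[
H_n\lesssim\Gamma_{\lfloor cn\rfloor}\le\Gamma_n\le e^4H_n.
\]
Moreover $\frac n2\Gamma_{\lfloor n/2\rfloor}\le G_n\le n\Gamma_n$.

Now let $A\in\Theta$ and $T_A(z)=(I-zF)^{-1}B$. We have
\begin{equation}\label{eq:feedback}
\begin{split}
\det(I-zF_{A+U})&=\det(I-zF_A)\det(I-zUT_A(z)),\\
T_{A+U}(z)&=T_A(z)(I-zUT_A(z))^{-1}.
\end{split}
\end{equation}
Take $h=\lfloor n/D\rfloor$ and $\theta=1$ in Proposition~\ref{prop:block}, and use the Cauchy--Schwarz inequality on each block. For $|z|\le e^{-1/n}$ this gives
\[
|UT_A(z)|\le\sum_te^{-t/n}|UF^tB|\lesssim\sqrt n\,|U|_{\Gamma_n}\lesssim|U|_{G_n}.
\]
If $c_0$ is small, the left side is at most $1/2$ whenever $A+U\in N(A)$. Then $\rho(A+U)\le e^{1/n}$ by (\ref{eq:feedback}), and $|U|\le1$ because $G_n\gtrsim nI$. Finally, $H_n$ is the mean of $T_AT_A^*$ over the circle $|z|=\tau$. So (\ref{eq:feedback}) shows that $H_n(A+U)\asymp H_n(A)$.
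\end{proof}

We use two facts about a polynomial $P$ of degree $r$ in any number of independent Gaussian variables. The first is hypercontractivity: its $L^s$ norms, $1\le s<\infty$, are equivalent, with constants depending only on $r$ and $s$. The second is the inequality of Carbery and Wright \cite{CW}: for $P\ne0$,
\begin{equation}\label{eq:CW}
\Pr\{|P|\le\eta\,\E|P|\}\le Cr\eta^{1/r},
\end{equation}
with $C$ absolute. Put $\hG=G_n^{-1/2}GG_n^{-1/2}$ and $\hZ=ZG_n^{-1/2}$, so that $\E_A\hG=I$ and $\E_A|\hZ|^2=dD$.

\begin{prop}\label{prop:moments}
Under $f_A$, every moment of $\tr\hG$, of $|\hZ|$ and of $|\log\det\hG|$ is bounded uniformly in $n$ and $A\in\Theta_n^+$.
\end{prop}

\begin{proof}
Only the lower tail of $\det\hG$ is in question. By (\ref{eq:CW}) it suffices to show that
\begin{equation}\label{eq:Edet}
\E_A\det G\gtrsim\det G_n.
\end{equation}
By the Cauchy--Binet formula, $\det G$ is the sum of $\det(Y_{t_1},\dots,Y_{t_D})^2$ over $t_1<\dots<t_D$. Let $h=\lfloor n/(4D)\rfloor$. There are $\gtrsim n^D$ tuples with $t_1>h$ and all gaps at least $h$.

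For such a tuple, given the noise before time $t_i-h$, the earlier columns are known and $Y_{t_i}$ is Gaussian with covariance $\Gamma_h$. In coordinates where $\Gamma_h=I$, its squared distance from the span of the earlier columns has conditional mean at least $1$. The tuple therefore contributes at least $\det\Gamma_h$ in expectation. Proposition~\ref{prop:compare} now gives (\ref{eq:Edet}).
\end{proof}

The proof of (\ref{eq:Edet}) did not use that $Y_1=0$. The same lower bound holds from any initial state, a fact we need in Section~\ref{prediction}.

\begin{prop}\label{prop:reduce}
Let $E\subset\Theta$ and $N(E)=\bigcup_{A\in E}N(A)$. Then
\begin{equation}\label{eq:cover}
\int\sup_{A\in E}f_A(x)\,dx\lesssim J_n(N(E)).
\end{equation}
Moreover,
\[
\log J_n(\Theta)-O(1)\le\cC_n\le\cR_n\le\log J_n(\Theta_n^+)+O(1).
\]
\end{prop}

\begin{proof}
If $S=-S$, then (\ref{eq:lik}) and the inequality $\cosh\ge1$ give
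\begin{equation}\label{eq:cosh}
\int_Sf_{A+U}(x)\,dU\ge f_A(x)\int_Se^{-|U|_G^2/2}\,dU.
\end{equation}
Take $S=\{U:|U|_{G+G_n(A)}<c_0\}$. By Proposition~\ref{prop:compare},
\begin{equation}\label{eq:point}
f_A(x)\lesssim\int_{N(A)}\det\big(G(x)+G_n(A')\big)^{d/2}f_{A'}(x)\,dA'.
\end{equation}
Enlarge $N(A)$ to $N(E)$ and integrate in $x$. Since $\E_{A'}\det(\hG+I)^{d/2}\lesssim1$, we obtain (\ref{eq:cover}), and with it the bound for $\cR_n$.

For the lower bound, let $A$ have a prior density $w$ on $\Theta$. The redundancy is at least the mutual information between $A$ and $X$. For any conditional probability density $g$, nonnegativity of relative entropy then gives the variational bound (see \cite{BA})
\begin{equation}\label{eq:BA}
\cC_n\ge\E\log\frac{g(A\mid X)}{w(A)}.
\end{equation}
We take $w=\det G_n^{d/2}/J_n(\Theta)$ and, with a normalizing constant $c$,
\[
g_0(A\mid x)=c\,(\det G)^{d/2}\big(1+|A-\widehat A|_G^2\big)^{-dD}.
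\]
Now
\[
|A-\widehat A|_G^2=\tr\hZ\hG^{-1}\hZ^\T\le|\hZ|^2(\tr\hG)^{D-1}/\det\hG.
\]
By Proposition~\ref{prop:moments}, all moments of $\log(g_0/\det G_n^{d/2})$ are bounded. The lower bound follows.
\end{proof}

\subsection{The Case $D=2$}

An informal calculation shows where the iterated logarithms come from. The polynomials $w^2-a_1w-a_2$ with both roots in the closed unit disk fill the triangle $|a_1|\le1-a_2\le2$. When $d=1$ and $p=2$, the integrand in (\ref{eq:riss}) is
\[
\frac1{(1+a_2)\sqrt{(1-a_2)^2-a_1^2}} .
\]
Integration in $a_1$ leaves $\pi/(1+a_2)$. The divergence thus occurs along the edge $a_2=-1$, which consists of reciprocal polynomials with both roots on the circle. A sample of length $n$ cannot resolve distances from the circle smaller than $1/n$. Cutting off the integral there gives $\pi\log n$, in agreement with Theorem~\ref{thm:2}.

When $d=2$ and $p=1$, the characteristic polynomials fill the same triangle, but the integrand is squared. The edge now contributes a factor $n$, and the approach to its endpoints contributes $\log n$. With the usual factor $n^2$ for four parameters we get $n^3\log n$. For larger $d$ the endpoints $(w\pm1)^2$ dominate.

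\section{The Volume of $\Theta$}\label{volume}

\subsection{From Coefficients to Roots}

We shall integrate over roots in place of coefficients, as is done for volumes of sets of polynomials in \cite{CV,PS}. Let $d\chi$ be Lebesgue measure on the coefficients of monic real polynomials of degree $D$. On the polynomials with roots $\mu_1,\dots,\mu_D$, of which $2s$ are not real,
\begin{equation}\label{eq:jac}
d\chi=\frac{2^s}{s!\,(D-2s)!}\prod_{i<j}|\mu_i-\mu_j|\;d\mu .
\end{equation}
Here $d\mu$ is the product of length measures for the real roots and area measures for the roots in the upper half plane. The factorials account for their orderings.

\begin{lemma}\label{lem:push}
The image under $A\mapsto\chi_A$ of Lebesgue measure on a bounded set is at most a constant multiple of $d\chi$.
\end{lemma}

\begin{proof}
Consider first a $D\times D$ matrix with independent standard Gaussian entries. For each $s$, its eigenvalues have a joint density equal to a constant times $\prod_{i<j}|\mu_i-\mu_j|$ times a product of bounded weights \cite{LS,Ed}. The weights are $e^{-x^2/2}$ for a real eigenvalue $x$, and $e^{y^2-x^2}\operatorname{erfc}(\sqrt2\,y)$ for a pair $x\pm iy$ with $y>0$. By (\ref{eq:jac}), the characteristic polynomial has a bounded density. So the assertion holds for Lebesgue measure on any bounded set of $D\times D$ matrices.

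To pass to companion matrices, consider the map $\Psi(S,A)=SF_AS^{-1}$ on $GL_D(\R)\times\R^{d\times D}$. Its differential at $(I,A)$ is $(\Xi,U)\mapsto[\Xi,F]+BU$. If $Q$ annihilates the image under the trace pairing, then $QF=FQ$ and $QB=0$. Hence $QF^tB=0$ for all $t$, and $Q=0$. By conjugation, $\Psi$ is a submersion everywhere.

It follows that $\Psi$ carries Lebesgue measure on a compact set to a compactly supported measure with bounded density. Since $\Psi(S,A)$ has characteristic polynomial $\chi_A$, we finish by letting $S$ range over a small ball about $I$.
\end{proof}

For $\mu_1,\dots,\mu_D$ in the open unit disk, put
\[
\Pi(\mu)=\prod_{i,j=1}^D|1-\mu_i\overline{\mu_j}| .
\]
If a real matrix $M$ has these eigenvalues and $b\in\R^D$, then
\begin{equation}\label{eq:cauchy}
\det\sum_{t\ge0}M^tb(M^tb)^\T=\frac{\det(b,Mb,\dots,M^{D-1}b)^2}{\Pi(\mu)} .
\end{equation}
Indeed, by continuity we may suppose the eigenvalues distinct. After diagonalizing $M$, the identity is Cauchy's formula for $\det[(1-\mu_i\overline{\mu_j})^{-1}]$. When $d>1$ we have an inequality in its place.

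\begin{lemma}\label{lem:det}
On $\Theta_n^+$ we have $\det H_n\lesssim\Pi(\tau\lambda)^{-1}$.
\end{lemma}

\begin{proof}
Let $\mu=\tau\lambda$. Order these numbers successively, choosing $\mu_i$ from those which remain so as to maximize
\[
P_i=(1-|\mu_i|^2)^{-1}\prod_{j>i}|1-\mu_i\overline{\mu_j}|^{-2}.
\]
Then $\prod_iP_i=\Pi(\mu)^{-1}$. In a suitable unitary basis, $\tau F$ is upper triangular with diagonal $\mu_1,\dots,\mu_D$ and bounded entries. For $|z|=1$, the $i$th row of $(I-z\tau F)^{-1}$ is then $\lesssim\prod_{j\ge i}|1-\mu_jz|^{-1}$. So the $i$th diagonal entry of $H_n$ in this basis is
\[
\lesssim\int_{|z|=1}\prod_{j\ge i}|1-\mu_jz|^{-2}\,|dz|.
\]

Consider the part of the circle on which $|1-\mu_lz|$ is the smallest of the numbers $|1-\mu_jz|$, $j\ge i$. There
\[
|1-\mu_l\overline{\mu_j}|\le|1-\mu_lz|+|1-\mu_jz|\le2|1-\mu_jz|.
\]
That part therefore contributes
\[
\lesssim(1-|\mu_l|^2)^{-1}\prod_{j\ge i,\ j\ne l}|1-\mu_l\overline{\mu_j}|^{-2}\le P_i.
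\]
Hadamard's inequality completes the proof.
\end{proof}

Define
\[
V_d(\delta)=\int_{\max|\mu_i|\le1-\delta}\Pi(\mu)^{-d/2}\,d\chi .
\]
Multiplying all roots by $\tau$ changes $d\chi$ by a factor $\asymp1$, and $\tau e^{1/n}\le1-1/(2n)$. Thus Lemmas~\ref{lem:push} and~\ref{lem:det} give, for every $d\ge1$,
\begin{equation}\label{eq:JV}
J_n(\Theta_n^+)\lesssim n^{dD/2}\,V_d\big(1/(2n)\big).
\end{equation}
To evaluate $V_d$ we rewrite (\ref{eq:jac}) as
\begin{equation}\label{eq:hyp}
\Pi^{-1/2}d\chi=\frac{2^s}{s!\,(D-2s)!}\prod_{i<j}\left|\frac{\mu_i-\mu_j}{1-\mu_i\overline{\mu_j}}\right|\ \prod_i(1-|\mu_i|^2)^{-1/2}\,d\mu .
\end{equation}
Each factor in the first product is a pseudohyperbolic distance, and so is at most $1$.

\subsection{The Proof of Theorem~\ref{thm:1}}

Let $\ell_n=\log n$ if $(d,p)=(2,1)$, and $\ell_n=1$ otherwise. By Proposition~\ref{prop:reduce} it is enough to prove that
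\[
J_n(\Theta_n^+)\lesssim n^\kappa\ell_n\lesssim J_n(\Theta).
\]

We begin with the upper bound. In the integral $V_d(1/(2n))$, put $u_i=n(1-|\mu_i|)\ge1/2$. Let $v_i\in[0,\pi n/2]$ be $n$ times the angle between $\mu_i$ and the real axis, and let $w_{ij}=n|1-\mu_i\overline{\mu_j}|$. Then
\begin{equation}\label{eq:w}
w_{ij}\ge\max(u_i,u_j),\qquad w_{ij}+w_{i'j}\gtrsim v_i\quad\mbox{if }\mu_{i'}=\overline{\mu_i}.
\end{equation}
The second inequality is trivial when $|\mu_i\mu_j|\le1/2$. Otherwise it follows from $w_{ij}+w_{i'j}\ge n|\mu_j||\mu_i-\overline{\mu_i}|$.

Divide the roots into $r$ groups, each a real root or a conjugate pair. By (\ref{eq:w}), the factors $w_{ij}$ within a group have product $\gtrsim u$ for a real root, and $\gtrsim u^2(u+v)^2$ for a pair. Every factor joining two groups occurs twice, so these factors have product
\[
\gtrsim\max(u+v,u'+v')^2\ge(u+v)(u'+v').
\]
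Therefore
\[
n^{D^2}\Pi(\mu)\gtrsim\prod_{\rm real}u^r\prod_{\rm pairs}u^2(u+v)^{r+1}.
\]

Write $\Pi^{-d/2}=\Pi^{-(d-1)/2}\Pi^{-1/2}$ and use (\ref{eq:hyp}). The contribution of each $s$ to $V_d(1/(2n))$ is at most a constant times
\[
n^{(d-1)D^2/2-D/2}
\left(\int\frac{du}{u^{((d-1)r+1)/2}}\right)^{D-2s}
\left(\iint\frac{du\,dv}{u^d(u+v)^{(d-1)(r+1)/2}}\right)^{s}.
\]
If there is a real root then $r\ge2$, because $D\ge2$, and the first integral is bounded. The second is bounded unless $d=2$ and $r=1$. In that case $(d,p)=(2,1)$, and the integral is $O(\log n)$. Since
\[
\frac{dD}2+\frac{(d-1)D^2}2-\frac D2=\kappa,
\]
the upper bound follows from (\ref{eq:JV}).

For the lower bound, let $L$ be the $d\times d$ shift matrix, with $Le_i=e_{i+1}$ and $Le_d=0$. Obtain $A^*$ from $A^\circ$ by adding $\eta L$ to $A_p^\circ$, where $\eta>0$ is fixed and so small that $A^*$ lies in the interior of $\cK$. Then $\chi_{A^*}=(w-1)^D$. A left eigenvector of $F_{A^*}$ is determined by its first block $y$, which satisfies $y^\T L=0$ and so is a multiple of $e_1$. No left eigenvector annihilates $b=Be_1$, and hence $b$ is a cyclic vector for $F_{A^*}$.

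Since $BB^\T\ge bb^\T$, formula (\ref{eq:cauchy}) shows that
\[
\det H_n\gtrsim\Pi(\tau\lambda)^{-1}
\]
for all $A\in\Theta$ in a fixed neighborhood of $A^*$. Adding a row vector $u$ to the first row of $A^*$ changes $\chi$ by $-u\operatorname{adj}(wI-F)b$. This linear map of $u$ is injective, again because $b$ is cyclic. Thus $A\mapsto\chi_A$ is a submersion at $A^*$. Consequently there is a fixed neighborhood $\mathcal U$ of $(w-1)^D$ such that
\[
J_n(\Theta)\gtrsim n^{dD/2}\int_{\mathcal U\cap\{\max|\lambda_i|\le1\}}\Pi(\tau\lambda)^{-d/2}\,d\chi .
\]

By (\ref{eq:jac}), the polynomials with all roots in $[1-1/n,1]$ have volume $\asymp n^{-D(D+1)/2}$. On this set $\Pi(\tau\lambda)\lesssim n^{-D^2}$, which gives $J_n(\Theta)\gtrsim n^\kappa$.

If $(d,p)=(2,1)$ we use instead the roots $(1-u/n)e^{\pm i\phi}$, with $0\le u\le1$ and $1/n\le\phi\le c$ for a small constant $c$. There $d\chi\asymp n^{-1}\phi\,du\,d\phi$ and $\Pi(\tau\lambda)\lesssim n^{-2}\phi^2$. Hence
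\[
J_n(\Theta)\gtrsim n^3\int_{1/n}^c\frac{d\phi}\phi\gtrsim n^3\log n,
\]
and the theorem is proved. \qed

\section{The Interior of $\Theta$}\label{interior}

In this section $d=1$, and we write $a$ and $u$ for $A$ and $U$. Let $\Theta(\delta)=\{a:\rho(a)\le1-\delta\}$. We shall see that nearly all of the volume lies far enough from the boundary for the classical Gaussian approximation to hold.

\subsection{Roots at Distance Much Larger than $1/n$ from the Circle}

\begin{lemma}\label{lem:V}
As $\delta\to0$ we have $V_1(\delta)\sim\pi^{p-m}(\log1/\delta)^m/m!$.
\end{lemma}

\begin{proof}
Omit for the moment the first product in (\ref{eq:hyp}). Each real root $x$ then carries the measure $(1-x^2)^{-1/2}dx$, whose mass tends to $\pi$. Each root $z$ in the upper half disk carries $(1-|z|^2)^{-1}$ times area, with mass $\frac\pi2\log(1/\delta)+O(1)$. So the terms with $s<m$ are negligible, and the term $s=m$ has the asserted size.

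Now normalize this last product measure to have mass $1$. There is at most one real root, and the roots in the upper half disk converge in law to independent uniform points of the semicircle. The pseudohyperbolic distance extends continuously, with value $1$, to pairs of distinct points of the closed disk of which at least one is on the circle. Hence the omitted product tends to $1$ in probability. It is bounded by $1$, so its mean tends to $1$.
\end{proof}

\begin{lemma}\label{lem:inner}
Suppose that $\delta=\delta_n\le1$ and $n\delta\to\infty$, and fix $K$. The following hold uniformly for $a\in\Theta(\delta)$.
\begin{enumerate}
\item[(i)] $G_n=(1+o(1))n\Gamma_\infty$, and $\det G_n\sim n^p/\Pi(\lambda)$.
\item[(ii)] Under $f_a$, $\hG\to I$ in $L^s$ for every finite $s$.
\item[(iii)] If $|u|_{G_n(a)}\le K$, then $a+u\in\Theta(\delta/5)$ and $G_n(a+u)=(1+o(1))G_n(a)$.
\end{enumerate}
\end{lemma}

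\begin{proof}
Let $s_t=uF^tB$. Proposition~\ref{prop:block}, with $h=\lceil1/\delta\rceil$ and $\theta=1/e$, gives
\begin{equation}\label{eq:tails}
\sum_t(t+1)s_t^2\lesssim\delta^{-1}|u|^2_{\Gamma_\infty},\qquad
\sum_t(1+\delta/4)^t|s_t|\lesssim\delta^{-1/2}|u|_{\Gamma_\infty}.
\end{equation}
Since $|u|^2_{G_n}=\sum_t(n-1-t)_+s_t^2$, the first bound shows that $G_n=(1+o(1))n\Gamma_\infty$. Also $\det\Gamma_\infty=1/\Pi(\lambda)$ by (\ref{eq:cauchy}). This proves (i).

Next, $|u|_G^2=|S\varepsilon|^2$ for a Toeplitz matrix $S$ with $\|S\|\le\sum|s_t|$. By (\ref{eq:tails}), its variance is
\[
2\tr(S^\T S)^2\le2\|S\|^2|u|^2_{G_n}\lesssim(n\delta)^{-1}|u|_{G_n}^4 .
\]
So $\hG\to I$ in $L^2$, and (ii) follows because the higher moments are bounded.

Under the hypothesis of (iii), the second bound in (\ref{eq:tails}) gives $|uT_a(z)|\lesssim(n\delta)^{-1/2}$ for $|z|\le1+\delta/4$. By (\ref{eq:feedback}),
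\[
\rho(a+u)\le(1+\delta/4)^{-1}\le1-\delta/5,
\]
and $T_{a+u}=(1+o(1))T_a$ on the unit circle. Thus $\Gamma_\infty(a+u)=(1+o(1))\Gamma_\infty(a)$, and we conclude by applying (i) at both points.
\end{proof}

Put $\delta=(\log n)/n$, and define
\[
I_n=\Theta(\delta),\qquad I_n'=\Theta(\delta/5),\qquad
O_n=\{a\in\Theta_n^+:\rho(a)\ge1-5\delta\}.
\]
Let $L_n=n^{p/2}\pi^{p-m}(\log n)^m/m!$.

\begin{lemma}\label{lem:split}
We have $J_n(I_n)\sim J_n(I'_n)\sim L_n$ and $J_n(O_n)=o(L_n)$. Moreover $N(\Theta\setminus I_n)\subset O_n$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:V} and~\ref{lem:inner}(i). The argument for (\ref{eq:JV}) gives
\[
J_n(O_n)\lesssim n^{p/2}\big(V_1(1/(2n))-V_1(6\delta)\big),
\]
which is $o(L_n)$ by Lemma~\ref{lem:V}.

Finally, suppose that $a\in\Theta$ and $a'\in N(a)\setminus O_n$. Then $a'\in\Theta(5\delta)$, and $|a-a'|_{G_n(a')}\lesssim1$ by Proposition~\ref{prop:compare}. Lemma~\ref{lem:inner}(iii) shows that $a\in I_n$.
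\end{proof}

\subsection{The Proof of Theorem~\ref{thm:2}}

We must show that
\[
e^{\cR_n}\sim(2\pi)^{-p/2}L_n\qquad\mbox{and}\qquad e^{\cC_n}\sim(2\pi e)^{-p/2}L_n.
\]
Fix a small $\eta>0$, which will tend to $0$ after $n\to\infty$.

{\it The upper bound for $\cR_n$.} If $K=K(\eta)$ is large, then
\begin{align*}
\int_{|u|_{G_n}\le K}e^{-|u|_G^2/2}\,du
&\ge\int_{|u|_{G+\eta G_n}\le K\sqrt\eta}e^{-|u|^2_{G+\eta G_n}/2}\,du\\
&\ge(1-\eta)(2\pi)^{p/2}\det(G+\eta G_n)^{-1/2}.
\end{align*}
By (\ref{eq:cosh}) and Lemma~\ref{lem:inner}(iii), for all $x$ we have
\[
\sup_{a\in I_n}f_a(x)\le\frac{(2\pi)^{-p/2}}{1-\eta}\int_{I_n'}\det\big(G(x)+2\eta G_n(a')\big)^{1/2}f_{a'}(x)\,da'.
\]
By Lemmas~\ref{lem:inner}(ii) and~\ref{lem:split}, the integral of the right side in $x$ is
\[
(1+O(\eta)+o(1))(2\pi)^{-p/2}L_n.
\]
The set $\Theta\setminus I_n$ contributes $o(L_n)$, by (\ref{eq:cover}) and Lemma~\ref{lem:split}.

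{\it The lower bound for $\cR_n$.} Whenever $G$ is invertible,
\[
\int_{\R^p}f_a(x)\,da=(2\pi)^{p/2}(\det G)^{-1/2}f_{\hat a}(x).
\]
Therefore
\[
e^{\cR_n}\ge\int_{\hat a\in\Theta}f_{\hat a}(x)\,dx
\ge(2\pi)^{-p/2}\int_{I_n}\E_a\big[(\det\hG)^{1/2};\ \hat a\in\Theta\big]\,dJ_n(a).
\]
The variables $|\hat a-a|_{G_n}=|\hZ\hG^{-1}|$ are tight, uniformly on $I_n$. By parts (ii) and (iii) of Lemma~\ref{lem:inner}, the expectation tends uniformly to $1$.

{\it The lower bound for $\cC_n$.} In (\ref{eq:BA}), let the prior be $J_n$ restricted to $I_n$ and normalized. Let $g=(1-\eta)g_1+\eta g_0$, where $g_1$ is the Gaussian density with mean $\hat a$ and covariance $G^{-1}$. On the event $\|\hG-I\|\le\eta$,
\[
\log\frac g{\det G_n^{1/2}}\ge-\frac p2\log2\pi-\frac12|\hZ|^2-O(\eta)(1+|\hZ|^2).
\]
The complementary event has probability $o(1)$. There we use $g\ge\eta g_0$ and the moment bound in the proof of Proposition~\ref{prop:reduce}, at a cost of $o(1)$. Since $\E|\hZ|^2=p$,
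\[
\cC_n\ge\log L_n-\frac p2\log2\pi e-O(\eta)-o(1).
\]

{\it The upper bound for $\cC_n$.} Following Xie and Barron \cite{XB1}, we modify the Jeffreys prior by placing extra mass near the boundary. Let
\[
q=\frac{1-\eta}{J_n(I_n')}\int_{I_n'}f_a\,dJ_n(a)+\frac\eta{J_n(O_n)}\int_{O_n}f_a\,dJ_n(a).
\]
If $a\in\Theta\setminus I_n$, then (\ref{eq:point}) and Lemma~\ref{lem:split} give
\[
f_a/q\lesssim\eta^{-1}J_n(O_n)\det(\hG+I)^{1/2}.
\]
Hence $\KL(f_a\|q)-\log L_n\to-\infty$, uniformly in such $a$.

For $a\in I_n$, fix $K\ge1$ and put
\[
\psi_K(z)=\log\int_{|u|\le K}e^{\langle u,z\rangle-|u|^2/2}\,du.
\]
By (\ref{eq:lik}) and Lemma~\ref{lem:inner}(iii),
\[
\log\frac{f_a}q\le\log\frac{L_n}{1-\eta}-\psi_K(\hZ)+\frac{K^2}2\|\hG-I\|+o(1).
\]
The third term has mean $o(1)$. We have $\psi_K\ge\psi_1(0)$, and $\psi_K(z)$ tends to $\frac p2\log2\pi+\frac12|z|^2$ locally uniformly as $K\to\infty$. The variables $|\hZ|^2$ are uniformly integrable with mean $p$. So, for $K$ large enough,
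\[
\KL(f_a\|q)\le\log L_n-\frac p2\log2\pi e+O(\eta)+o(1).
\]
Letting $\eta\to0$ completes the proof. \qed

\section{The Prediction Error of $\Theta$}\label{prediction}

We return to general $d$. The optimal forecast will be an average of forecasts which have first been confined to a small ball. Least squares supplies the center of this ball.

\subsection{A Preliminary Forecast}

Let $\widehat A_t$ be the least squares estimate from $X_1,\dots,X_t$. Put $C_{t+1}=\widehat A_tY_{t+1}$ if $\widehat A_t$ is defined and lies within distance $1$ of $\cK$. Otherwise put $C_{t+1}=0$.

\begin{lemma}\label{lem:pilot}
For fixed $\Delta>0$,
\[
\sup_{A\in\Theta}\sum_{t\ge1}\E_A\big(|AY_t-C_t|-\Delta\big)_+^2<\infty .
\]
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{prelim} with horizon $t$ in place of $n$. Fix a small $\gamma>0$. Below, $c_1,c_2,\dots$ depend only on $D$.

As in the small-ball method of \cite{SMTJR}, we divide time into windows, here of length $h=\lfloor t^{1-\gamma}\rfloor$. Apply (\ref{eq:CW}) and (\ref{eq:Edet}) conditionally on the past. With conditional probability at least $1/2$, the sum of $Y_sY_s^\T$ over a given window has determinant $\gtrsim\det G_h$. Hence $\det G\gtrsim\det G_h$ outside an event of probability $2^{-\lfloor t/h\rfloor}$.

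Proposition~\ref{prop:block}, with $\theta=1$ and blocks of length $\lfloor h/D\rfloor$, gives $\Gamma_t\lesssim(t/h)^{2D+1}\Gamma_h$. With Proposition~\ref{prop:compare}, this shows that $\det\hG\gtrsim t^{-c_1\gamma}$ outside the same event.

The variables $\tr\hG$, $|\hZ|$ and $\sqrt t\,|G_t^{-1/2}Y_{t+1}|$ have bounded moments of all orders. For the last one this holds because $Y_{t+1}$ has covariance $\Gamma_t\lesssim G_t/t$. So all three are at most $t^\gamma$, outside an event whose probability decays faster than every power of $t$.

Now $\widehat A_t-A=\hZ\hG^{-1}G_t^{-1/2}$. Outside these events, therefore,
\[
|\widehat A_t-A|+|(\widehat A_t-A)Y_{t+1}|\lesssim t^{c_2\gamma-1/2}.
\]
If $\gamma$ is small and $t$ is large, it follows that $|AY_{t+1}-C_{t+1}|\le\Delta$. On the exceptional events we use
\[
|AY_{t+1}-C_{t+1}|\lesssim|Y_{t+1}|,\qquad \E_A|Y_{t+1}|^4\lesssim t^{c_3},
\]
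the second bound coming from Proposition~\ref{prop:block} with blocks of length $1$. The Cauchy--Schwarz inequality shows that the series converges, uniformly in $A$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:3}}

A forecasting rule determines a density $q$ under which $X_t$, given the past, is Gaussian with mean $\widehat X_t$ and covariance $I$. For this density,
\[
\KL(f_A\|q)=\frac12\E_A\sum_t|\widehat X_t-AY_t|^2.
\]
Thus $\cP_n\ge2\cC_n$.

For the converse, fix $\Delta>0$. For $A'\in\Theta_n^+$, let $M_t(A')$ be the point nearest to $A'Y_t$ in the closed ball of radius $\Delta$ about $C_t$. Let $q_{A'}$ be the density determined by this rule, and set
\[
q=\frac1{J_n(\Theta_n^+)}\int_{\Theta_n^+}q_{A'}\,dJ_n(A').
\]
Projection onto a ball does not increase distances, so
\[
|AY_t-M_t(A')|\le(|AY_t-C_t|-\Delta)_++|(A-A')Y_t|.
\]
Let $A\in\Theta$ and $A'\in N(A)$. Then $\E_A\sum_t|(A-A')Y_t|^2\le c_0^2$, and Lemma~\ref{lem:pilot} gives $\KL(f_A\|q_{A'})=O_\Delta(1)$. Also $J_n(N(A))\gtrsim1$ by Proposition~\ref{prop:compare}. Restricting the mixture to $N(A)$ and using Jensen's inequality, we obtain
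\begin{equation}\label{eq:mix}
\KL(f_A\|q)\le\log J_n(\Theta_n^+)+O_\Delta(1)\le\cC_n+O_\Delta(1).
\end{equation}
For $d\ge2$ the last inequality was established in the proof of Theorem~\ref{thm:1}. For $d=1$ it follows from (\ref{eq:JV}), Lemma~\ref{lem:V} and Theorem~\ref{thm:2}.

Let $q_t$ be the law of $X_t$ given the past under $q$, and take $\widehat X_t$ to be its mean. This law is a mixture of Gaussians of covariance $I$ whose means lie in a ball of radius $\Delta$. By Hoeffding's lemma, for all $\xi\in\R^d$,
\[
\log\int e^{\langle\xi,x-\widehat X_t\rangle}\,dq_t(x)\le\tfrac12(1+\Delta^2)|\xi|^2 .
\]
We apply the inequality $\KL(P\|Q)\ge\int\varphi\,dP-\log\int e^\varphi\,dQ$ with
\[
\varphi(x)=\langle\xi,x-\widehat X_t\rangle,\qquad \xi=\frac{AY_t-\widehat X_t}{1+\Delta^2}.
\]
It yields
\[
\KL\big(\mathcal N(AY_t,I)\,\|\,q_t\big)\ge\frac{|AY_t-\widehat X_t|^2}{2(1+\Delta^2)} .
\]
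Take expectations and sum over $t$. By the chain rule for relative entropy and (\ref{eq:mix}),
\[
\cP_n\le2(1+\Delta^2)\,\cC_n+O_\Delta(1).
\]
Since $\Delta$ is arbitrary and $\cC_n\to\infty$, we have $\cP_n\le(2+o(1))\cC_n$. Finally, if $p=1$ then $2\kappa=(d-1)d(d+1)=d^3-d$. \qed

\end{document}
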